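\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\bS}{\mathbf S}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bscom}{\mathbf{SCom}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\dg}{\mathbf{dg}\mbox{-}}
\newcommand{\Eq}{\bS\Alg^{\hat{\mathcal E}^\times}}
\newcommand{\N}{\mathcal N}
\newcommand{\del}{\partial}
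\newcommand{\To}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Integration at the origin and model structures]{Integration at the Origin and Model Structures for Superalgebras of Differentiable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fermat theory, differential graded algebra, model category}

\begin{abstract}
Carchedi and Roytenberg constructed a model structure on unbounded differential graded algebras over any super Fermat theory which admits integration. We determine exactly which super Fermat theories over $\QQ$ have such a model structure. The necessary and sufficient condition, which we call integration at the origin, is strictly weaker than integration: it holds for all Noetherian theories, such as those of rational and of Nash functions. It is not automatic. For a certain theory with ground field $\CC$, the quasi-isomorphisms are not the weak equivalences of any model structure at all. We also show that the companion model structure on algebras with an action of the automorphism group of the odd line exists if and only if the theory admits integration, and that the resulting Quillen adjunction is a Quillen equivalence only for the theory of polynomials.
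\end{abstract}

\maketitle

\section{Introduction.}

The aim of this paper is to find the exact conditions under which differential graded algebras over a super Fermat theory form a model category. Algebras over such a theory $\bS$ are supercommutative rings in which one can evaluate a prescribed class of differentiable functions \cite{DK,CR1}. A differential graded $\bS$-algebra is a $\ZZ$-graded supercommutative differential algebra with an $\bS$-algebra structure on its $0$-cocycles. The main theorem of Carchedi and Roytenberg \cite[Theorem 1.1]{CR2} states that these form a model category, with surjections as fibrations and quasi-isomorphisms as weak equivalences, provided that $\bS$ \emph{admits integration}, meaning that primitives exist and are unique up to constants. For polynomials this is the model structure of Hinich \cite{Hin}.

Later work has mostly concerned algebras in non-positive cohomological degrees. There the hypothesis is superfluous: Steffens \cite[Remark 3.3.11]{Ste} gives an argument which applies to every Fermat theory over $\QQ$. The comparison with simplicial algebras, due to Nuiten \cite{Nui} for $C^\infty$-rings, was extended to Fermat theories in characteristic zero by Pridham \cite{Pri} and Taroyan \cite{Tar}. It is therefore natural to expect that integration can be dropped in the unbounded case too. To our knowledge this has not been decided. We show that the expectation is false, and we find the condition which takes the place of integration.

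The difficulty is the following. For an unbounded algebra $A$, the usual path object $A[t,dt]$ has new $0$-cocycles, such as $d(at^k)$ with $a\in A^{-1}$, and one must adjoin all functions of these. This completion need not be exact, so it may create cohomology. We observe that the new cohomology is controlled by elements supported where all the new cocycles vanish. The only integration one needs is the inversion of an Euler derivation on such elements. Conversely, every instance of this inversion problem is realized by a suitable $A$.

\subsection{Organization and main results}
In Section \ref{sec:modules} we study the completion $\hat G=G\otimes_{R[z]}R\{z\}$ of a graded module $G$, where $R$ is an $\bS$-algebra and $z=(z_1,\dots,z_n)$ are variables of positive weight.

Section \ref{sec:origin} introduces the main definition. Roughly, $\bS$ \emph{admits integration at the origin} if, for positively graded $G$, the Euler derivation is bijective on the elements of $\hat G$ killed by a power of $(z)$; see Definition \ref{def:origin}. We verify this for theories with integration and for Noetherian theories, and we give a theory for which it fails.

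In Section \ref{sec:forms} we relate this condition to the cohomology of differential forms with completed coefficients. In Section \ref{sec:models} we deduce our main result.

\begin{thm}\label{thm:A}
For a super Fermat theory $\bS$ over $\QQ$, the following are equivalent:
\begin{enumerate}
\item $\bS$ admits integration at the origin;
\item $\dg\bS\Alg$ has a cofibrantly generated model structure whose fibrations are the surjections and whose weak equivalences are the quasi-isomorphisms;
\item $\dg\bS\Alg$ has some model structure whose weak equivalences are the quasi-isomorphisms.
\end{enumerate}
These conditions hold if $\bS$ admits integration, and they hold if $\bS$ is Noetherian. They fail for a theory with ground field $\CC$.
\end{thm}

In particular, the model structure exists for the theory of real rational functions, which is the example of a theory without integration given in \cite{CR2}.

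The second half of \cite[Theorem 1.1]{CR2} concerns the category $\Eq$ of $\bS$-algebras with an action of the automorphism group of the odd line, and the adjunction
\begin{equation}\label{eq:adj}
\tau_\dagger:\dg\bS\Alg\rightleftarrows\Eq:\tau^\dagger
\end{equation}
between completion and algebraization. Here the answer is different.

\begin{thm}\label{thm:B}
Call a map $f$ of $\Eq$ a fibration if $\tau^\dagger f$ is surjective, and a weak equivalence if $\tau^\dagger f$ is a quasi-isomorphism.
\begin{enumerate}
\item These classes define a model structure if and only if $\bS$ admits integration.
\item When they do, \eqref{eq:adj} is a Quillen equivalence if and only if $\bS$ is the theory $\bscom_\KK$ of polynomials over its ground ring.
\end{enumerate}
\end{thm}

The sufficiency of integration in both theorems is due to \cite{CR2}. As there, the model structures are obtained by transfer, using Quillen's path object argument \cite{Qui}. Our proof of Theorem \ref{thm:A} does not rely on the graded homotopy invariance asserted in \cite[Remark 5.22]{CR2}, and in fact supplies a proof of it.

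\subsection{Notation and conventions}
Throughout, $\bS$ is a super Fermat theory with ground ring $\KK\supset\QQ$. Rings, ideals and modules are $\ZZ_2$-graded, and signs are governed by this parity. Cohomological degree is independent of parity, and differentials are odd of degree $+1$. For an $\bS$-algebra $R$, we write $R\{z\}$ for the $\bS$-algebra obtained by freely adjoining variables $z$. We use the following basic facts \cite{DK,CR1}.

\begin{itemize}
\item[(S1)] The quotient of an $\bS$-algebra by an ideal is an $\bS$-algebra. Hence $R\{z\}=R\otimes_FF\{z\}$ for a surjection $F\to R$. For odd variables $\zeta$ one has $R\{\zeta\}=R[\zeta]$.
\item[(S2)] For an even variable $\lambda$, the sequence
\[
0\To R\{\lambda\}\stackrel{\lambda}{\To}R\{\lambda\}\To R\To0
\]
is a split exact sequence of $R$-modules. (For finitely generated free $R$ this is the Fermat property. It passes to filtered colimits and, being split, to quotients.)
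\item[(S3)] Partial derivatives commute, and satisfy the chain rule and Taylor's formula. Let $\Sigma$ be an $\bS$-algebra and $\Sigma'=\Sigma\oplus\N$ a supercommutative $\Sigma$-algebra in which $\N$ is a nilpotent ideal. Then Taylor's formula defines the unique extension of the $\bS$-algebra structure to $\Sigma'$. A ring map from $\Sigma'$ to an $\bS$-algebra is an $\bS$-morphism as soon as its restriction to $\Sigma$ is.
\end{itemize}

The theory $\bS$ \emph{admits integration} if, for every finitely generated free $\bS$-algebra $R$, the map $\del_t:R\{t\}\to R\{t\}$ is surjective with kernel $R$.

We write $Z^0A$ for the $0$-cocycles of $A$. Morphisms in $\dg\bS\Alg$ are maps of differential graded algebras which are $\bS$-morphisms on $Z^0$. This category is defined by a finitary essentially algebraic theory, so it is locally finitely presentable \cite[Chapter 3]{AR}. Limits and filtered colimits are computed on underlying complexes, and so the forgetful functor to complexes of $\KK$-modules has a left adjoint. The initial object is $\KK$, and the coproduct is denoted by $\circledast$. A \emph{path object} for $A$ is a factorization $A\to P\to A\times A$ of the diagonal into a quasi-isomorphism followed by a surjection.

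\section{Graded modules and their completions.}\label{sec:modules}

In this section $R$ is an $\bS$-algebra and $z=(z_1,\dots,z_n)$ are even variables with positive integer \emph{weights} $k_1,\dots,k_n$. Elements of $R$ have weight zero. A \emph{graded module} is an $R[z]$-module $G=\bigoplus_{w\in\ZZ}G_w$ graded by weight. It is \emph{positive} if $G_w=0$ for $w\leq0$. We write $G(j)$ for $G$ with all weights raised by $j$.

\subsection{Completion.}
For any $R[z]$-module $M$, put
\[
\hat M=M\otimes_{R[z]}R\{z\},\qquad
\Gamma M=\{m\in M\mid z_1^Nm=\dots=z_n^Nm=0\text{ for some }N\}.
\]
We say that $M$ is \emph{torsion} if $\Gamma M=M$.

\begin{lem}\label{lem:torsion}
\begin{enumerate}
\item If $M$ is torsion, then $M\to\hat M$ is an isomorphism and $\Tor_i^{R[z]}(M,R\{z\})=0$ for $i>0$.
\item If $G$ is graded, then $G\to\hat G$ is injective.
\item The functor $TG=\hat G/G$ on graded modules is right exact, commutes with colimits and with inverting any $z_i$, and inverts every map with torsion kernel and cokernel.
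\end{enumerate}
\end{lem}

\begin{proof}
By (S2), the variables form a regular sequence in $R\{z\}$ with quotient $R$. The Koszul complex then shows that $R\otimes^{\mathbf L}_{R[z]}R\{z\}\simeq R$. If all $z_i$ annihilate $M$, we get
\[
M\otimes^{\mathbf L}_{R[z]}R\{z\}\simeq M\otimes^{\mathbf L}_R\bigl(R\otimes^{\mathbf L}_{R[z]}R\{z\}\bigr)\simeq M.
\]
Every torsion module is a filtered colimit of iterated extensions of such modules, which proves (1).

The module $G/G_{\geq w}$ is torsion. So by (1) the projection $G\to G/G_{\geq w}$ factors through $\hat G$ for every $w$. This proves (2).

Finally, $TG=G\otimes_{R[z]}Q$ with $Q=R\{z\}/R[z]$. By (1), $\Tor_i^{R[z]}(M,Q)=0$ for torsion $M$ and all $i\geq0$. This gives (3).
\end{proof}

\subsection{The Euler derivation.}
For a graded module $G$, the \emph{Euler derivation} of $\hat G$ is given by
\[
E(g\otimes f)=w\,g\otimes f+g\otimes\sum_ik_iz_i\,\del_if,\qquad g\in G_w,
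\]
where $\del_i=\del/\del z_i$. It is natural for weight-preserving maps, and it acts on $G_w$ by $w$. Since $[E,z_i]=k_iz_i$, it acts on $\Gamma\hat G$, on $TG$ and on $\Gamma TG$. Passing from $G$ to $G(j)$ replaces $E$ by $E+j$.

\begin{lem}\label{lem:lift}
If $G$ is positive, then $E$ is bijective on $\Gamma\hat G$ if and only if it is bijective on $\Gamma TG$.
\end{lem}

\begin{proof}
The submodule $\Gamma G$ is positively graded, so $E$ is bijective on it. It is thus enough to show that the left exact sequence $0\to\Gamma G\to\Gamma\hat G\to\Gamma TG$ is also right exact.

The maps $\hat G\to G/G_{\geq w}$ assemble to an $R[z]$-linear Taylor expansion $\rho:\hat G\to\prod_vG_v$, which is injective on $G$. Suppose that $m\in\hat G$ satisfies $z_i^Nm\in G$ for all $i$, and write $\rho(m)=(m_v)$. There is a $w$ such that $z_i^Nm_v=0$ for all $i$ and all $v\geq w$. Put $m'=m-\sum_{v<w}m_v$. Then $z_i^Nm'$ lies in $G$ and has zero Taylor expansion, so it vanishes. Hence $m'\in\Gamma\hat G$, and $m'$ has the same class in $TG$ as $m$.
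\end{proof}

\section{Integration at the origin.}\label{sec:origin}

\subsection{The definition and its consequences.}

\begin{defn}\label{def:origin}
A super Fermat theory $\bS$ \emph{admits integration at the origin} if $E$ is bijective on $\Gamma\hat G$ for every finitely generated free $\bS$-algebra $R$, every finite family $z$ of even variables of positive weight, and every finitely presented positive graded $R[z]$-module $G$.
\end{defn}

We shall need the higher derived form of this condition. Let $H^q_z(M)$ be the cohomology of the \v Cech complex
\[
\check C(M)=\Bigl(M\To\bigoplus_iM[z_i^{-1}]\To\cdots\To M[(z_1\cdots z_n)^{-1}]\Bigr),
\]
placed in degrees $0,\dots,n$. Short exact sequences of modules give long exact sequences, and $H^0_z=\Gamma$. The groups $H^q_z(M)$ vanish for $q>0$ if $M$ is torsion, and for all $q$ if some $z_i$ acts invertibly on $M$.

\begin{prop}\label{prop:local}
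Suppose that $\bS$ admits integration at the origin. Then $E$ is bijective on $H^q_z(TG)$ for every $\bS$-algebra $R$, every graded $R[z]$-module $G$ and every $q$.
\end{prop}

\begin{proof}
First let $q=0$. Since $T(G_{\geq1})=TG$, we may assume that $G$ is positive. By Lemma \ref{lem:lift} we must show that $E$ is bijective on $\Gamma\hat G$. Choose a surjection $F\to R$ with $F$ free, and write $F$ as the filtered colimit of finitely generated free algebras $F_\alpha$. By (S1),
\[
\hat G=G\otimes_{F[z]}F\{z\}=\varinjlim_\alpha\, G\otimes_{F_\alpha[z]}F_\alpha\{z\}.
\]
Over each $F_\alpha[z]$, the module $G$ is a filtered colimit of finitely presented positive graded modules. As $\Gamma$ commutes with filtered colimits, the claim follows from Definition \ref{def:origin}.

Now let $q>0$. Put $G'=\bigoplus_iG[z_i^{-1}]$, and let $G''$ be the cokernel of $G\to G'$. These are graded modules, and Lemma \ref{lem:torsion}(3) gives an $E$-equivariant exact sequence
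\[
0\To\Gamma TG\To TG\To TG'\To TG''\To0.
\]
We have $H^*_z(TG')=0$ and $H^{>0}_z(\Gamma TG)=0$. Therefore $H^q_z(TG)\cong H^{q-1}_z(TG'')$, equivariantly, and we conclude by induction on $q$.
\end{proof}

\begin{cor}\label{cor:complex}
Suppose that $\bS$ admits integration at the origin. Let $G^\bullet$ be a possibly unbounded complex of graded $R[z]$-modules, with weight-preserving differential, such that each $z_i$ acts by zero on $H(TG^\bullet)$. Then $E$ is a quasi-isomorphism of $TG^\bullet$.
\end{cor}

\begin{proof}
Consider the double complex $\check C^q(TG^p)$, where $0\leq q\leq n$. For each $q>0$ the complex $\check C^q(TG^\bullet)$ is acyclic, because localization is exact. So the projection from the total complex to $TG^\bullet$ is a quasi-isomorphism. On the other hand, $E$ is a quasi-isomorphism of $\check C^\bullet(TG^p)$ for each $p$, by Proposition \ref{prop:local}. Since $q$ takes finitely many values, $E$ is a quasi-isomorphism of the total complex.
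\end{proof}

\subsection{Examples.}
Call $\bS$ \emph{Noetherian} if $\KK\{x_1,\dots,x_m\}$ is a left Noetherian ring for every finite family of even variables.

\begin{prop}\label{prop:examples}
The theory $\bS$ admits integration at the origin in each of the following cases:
\begin{enumerate}
\item $\bS$ admits integration;
\item $\bS$ is Noetherian.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$, $z$ and $G$ be as in Definition \ref{def:origin}.

(1) We use the radial integral familiar from the Poincar\'e lemma. Define $\delta:\hat G\to G\otimes_{R[z]}R\{z,\lambda\}$ by
\[
\delta(g\otimes f)=g\otimes\lambda^{w-1}f(\lambda^{k_1}z_1,\dots,\lambda^{k_n}z_n),\qquad g\in G_w.
\]
This is well defined because $G$ is positive. Taking a primitive defines an $R\{z\}$-linear map $\int_0^1d\lambda:R\{z,\lambda\}\to R\{z\}$, which commutes with the $\del_i$. Put $h=\int_0^1d\lambda\circ\delta:\hat G\to\hat G$. Giving $\lambda$ weight zero, the chain rule yields
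\[
\del_\lambda(\lambda\,\delta m)=\delta Em=E\delta m.
\]
Hence $hE=Eh=\id$. It remains to see that $h$ preserves $\Gamma\hat G$. If $z_i^Nm=0$, then $\lambda^{Nk_i}z_i^N\delta m=\delta(z_i^Nm)=0$. By the splitting in (S2), multiplication by $\lambda$ is injective on $\hat G\otimes_{R\{z\}}R\{z,\lambda\}$. So $z_i^N\delta m=0$, and $z_i^Nhm=0$.

(2) The ring $R\{z\}$ is Noetherian and $\hat G$ is finitely generated, so a single power of the ideal $(z)$ kills $\Gamma\hat G$. This ideal is generated by central elements. The Artin--Rees lemma therefore gives $\Gamma\hat G\cap(z)^M\hat G=0$ for some $M$. For large $w$ we have $G_{\geq w}\subset(z)^MG$, so the kernel of $\hat G\to G/G_{\geq w}$ lies in $(z)^M\hat G$. Thus $\Gamma\hat G$ embeds equivariantly in $G/G_{\geq w}$, and it is annihilated by $\prod_{v=1}^{w-1}(E-v)$. This polynomial in $E$ has a nonzero constant term, so $E$ is invertible on $\Gamma\hat G$.
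\end{proof}

\begin{eg}\label{eg:nash}
Rational functions without poles on $\RR^m$ form a localization of a polynomial ring, so their theory is Noetherian. Nash functions, that is, algebraic real analytic functions on $\RR^m$, are closed under composition and difference quotients. They form a Fermat theory, which is Noetherian by \cite{Efr}. The superizations of both theories admit integration at the origin. Neither admits integration, since $\arctan t$ is not algebraic.
\end{eg}

\subsection{A non-example.}
Fix a non-principal ultrafilter $\mathcal U$ on the set of primes, and consider the ultraproducts of polynomial rings
\[
\bU(m)=\prod_{\mathcal U}\Fp[x_1,\dots,x_m].
\]
Rings of this kind are classical; see \cite{vdDS}. Composing polynomials separately for each $p$ makes the $\bU(m)$ the operations of a Lawvere theory $\bU$. Difference quotients exist factorwise, and they are unique since each $\bU(m)$ is a domain. So $\bU$ is a Fermat theory, with partial derivatives computed factorwise. Its ground ring is an algebraically closed field of characteristic zero with the cardinality of the continuum, hence isomorphic to $\CC$.

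\begin{prop}\label{prop:counter}
The superization of $\bU$ does not admit integration at the origin.
\end{prop}

\begin{proof}
Let $R=\KK\{u,v\}=\bU(2)$, and let $z_1,z_2$ have weight one. Let $G$ be the cyclic $R[z_1,z_2]$-module with a generator $e$ of weight one and annihilator generated by
\[
uz_1-vz_2,\qquad(u^{p+1})_p,\qquad(v^{p+1})_p.
\]
Ultraproducts commute with quotients by finitely many elements, so
\[
\hat G=\Bigl(\prod_{\mathcal U}C_p\Bigr)e,\qquad C_p=\Fp[u,v,z_1,z_2]/(uz_1-vz_2,\,u^{p+1},\,v^{p+1}).
\]
Put $m_p=u^pvz_1^{p-1}\in C_p$ and $m=(m_p)_p\,e$. The substitution $z_1\mapsto v$, $z_2\mapsto u$ maps $C_p$ to $\Fp[u,v]/(u^{p+1},v^{p+1})$ and $m_p$ to $u^pv^p\neq0$. Hence $m\neq0$. In $C_p$ we have
\[
z_1m_p=v(uz_1)^p=v^{p+1}z_2^p=0,\qquad z_2m_p=u^p(vz_2)z_1^{p-1}=u^{p+1}z_1^p=0,
\]
so $m\in\Gamma\hat G$. Finally, $Em=\bigl((1+(p-1))\,m_p\bigr)_p\,e=0$.
\end{proof}

\section{Differential forms with completed coefficients.}\label{sec:forms}

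\subsection{The construction.}
Let $A$ be a differential graded $\bS$-algebra and $R=Z^0A$. Let $x$ be an even variable of degree $N$. Suppose given a family of pairs $(a_i,k_i)$, where $k_i\geq1$ and $a_i\in A$ is odd of degree $-1-k_iN$. Extend $d$ to an operator $d_A$ on $A[x]$ which kills $x$, and define a map of $R$-algebras
\[
R[z]\To A[x],\qquad z_i\longmapsto(da_i)x^{k_i}=d_A(a_ix^{k_i}).
\]
Its image consists of $d_A$-cocycles of degree zero. So $(A[x],d_A)$ is a complex of graded $R[z]$-modules, the weight being the exponent of $x$. We form
\[
\widehat{A[x]}=A[x]\otimes_{R[z]}R\{z\}.
\]
The family may be infinite. In that case $\widehat{A[x]}$ and $T(A[x])=\widehat{A[x]}/A[x]$ are the filtered colimits of the corresponding objects for finite subfamilies.

The operator $d_A$ extends $R\{z\}$-linearly. The derivation $\del_x$ extends by
\[
\del_x(c\otimes f)=\del_xc\otimes f+\sum_ic\,k_i(da_i)x^{k_i-1}\otimes\del_if.
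\]
It commutes with $d_A$, and $x\del_x=E$. We obtain a differential graded algebra
\[
A\langle x\rangle=\widehat{A[x]}[dx],\qquad D=d_A+dx\,\del_x.
\]

\begin{lem}\label{lem:cone}
The inclusion $A\to A\langle x\rangle$ is a quasi-isomorphism if and only if $E$ is a quasi-isomorphism of $(T(A[x]),d_A)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:torsion}(2), $A[x,dx]$ is a subcomplex of $A\langle x\rangle$. The inclusion $A\to A[x,dx]$ is a quasi-isomorphism, since $\QQ\subset\KK$. The quotient $A\langle x\rangle/A[x,dx]$ is, up to a shift, the cone of $\del_x$ on $T(A[x])$. Multiplication by $x$ is injective on $A[x]$, with cokernel killed by every $z_i$. By Lemma \ref{lem:torsion}(3) it is bijective on $T(A[x])$. Hence $\del_x$ is a quasi-isomorphism if and only if $E=x\del_x$ is.
\end{proof}

\subsection{Path objects.}

\begin{prop}\label{prop:path}
If $\bS$ admits integration at the origin, then every differential graded $\bS$-algebra $A$ has a path object.
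\end{prop}

\begin{proof}
Apply the construction to a variable $t$ of degree zero and to the family of \emph{all} pairs $(a,k)$ with $a\in A^{-1}$ odd and $k\geq1$. Put $P=A\langle t\rangle$.

We first show that $A\to P$ is a quasi-isomorphism. Fix a finite subfamily. Each of its variables $z_i$ acts null-homotopically on the corresponding complex $T(A[t])$, a homotopy being multiplication by $a_it^{k_i}$. By Corollary \ref{cor:complex}, $E$ is a quasi-isomorphism of this complex. Now pass to the filtered colimit and apply Lemma \ref{lem:cone}. In particular,
\begin{equation}\label{eq:cocycles}
Z^0P=R+D(P^{-1}).
\end{equation}

Next we make $Z^0P$ an $\bS$-algebra. Introduce an odd variable $\zeta$ for each pair $(a,k)$ with $a\in A^{-1}$ even and $k\geq1$, and send it to $(da)t^k$. Let $\Sigma$ be the image of the resulting ring map
\[
R\{z,\zeta\}=R\{z\}[\zeta]\To\widehat{A[t]}^{\,0}.
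\]
By (S1), $\Sigma$ is an $\bS$-algebra. It contains $R$. It also contains $d_A\bigl(\widehat{A[t]}^{-1}\bigr)$, since this is spanned by the elements $(da)t^k\otimes f$ with $a\in A^{-1}$, $k\geq0$ and $f\in R\{z\}$. The subring
\[
\Sigma'=\Sigma\oplus dt\,\widehat{A[t]}^{-1}\subset P^0
\]
is a split square-zero extension of $\Sigma$, hence an $\bS$-algebra by (S3). By \eqref{eq:cocycles}, it contains $Z^0P$.

We claim that $D:\Sigma'\to P^1$ is an $\bS$-derivation, that is, that the associated ring map from $\Sigma'$ to the square-zero extension of $\Sigma'$ by $\Pi P^1$ is an $\bS$-morphism. On $R\{z\}$ we have $Df=\sum_i(Dz_i)\del_if$, so there the claim is the chain rule. It follows for $R\{z\}[\zeta]$ and its quotient $\Sigma$ by (S1), and for $\Sigma'$ by (S3). The kernel $Z^0P$ of this derivation is therefore an $\bS$-subalgebra of $\Sigma'$. Thus $P$ is an object of $\dg\bS\Alg$, and $A\to P$ is a morphism.

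Finally, for $c\in\{0,1\}$ define $\ev_c:P\to A$ as follows. On $A[t,dt]$ it is given by $t\mapsto c$, $dt\mapsto0$. On $R\{z\}$ it is the $\bS$-morphism to $R$, over $R$, with $z_i\mapsto c^{k_i}da_i$. The two prescriptions agree on $R[z]$, and the resulting map commutes with the differentials. It restricts to an $\bS$-morphism $\Sigma'\to R$, again by (S1) and (S3). The pair $(\ev_0,\ev_1)$ restricts to the diagonal on $A$. It is surjective, since it sends $(1-t)a+ta'$ to $(a,a')$.
\end{proof}

\subsection{A test algebra.}\label{sec:test}
Now let $R$ be an $\bS$-algebra, $z_1,\dots,z_n$ variables of weights $k_i$, and $G$ a positive graded $R[z]$-module. Define
\[
A=(R[b_1,\dots,b_n]\oplus G)[a_1,\dots,a_n],\qquad da_i=b_i.
\]
Here $b_i$ is even of degree $-2k_i$ and acts on $G$ as $z_i$ does, and $a_i$ is odd of degree $-2k_i-1$. The component $G_w$ sits in degree $-2w$, we have $G\cdot G=0$, and $d$ vanishes on $R[b]\oplus G$. Since $Z^0A=A^0=R$, this is a differential graded $\bS$-algebra.

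Let $x$ be even of degree $2$, and form $B=A\langle x\rangle$ using the pairs $(a_i,k_i)$. Thus $z_i$ maps to $b_ix^{k_i}$. The algebra $\KK[x,dx]$ has $Z^0=\KK$, so it is the free differential graded $\bS$-algebra on an even element of degree $2$.

\begin{lem}\label{lem:coproduct}
The algebra $B$ has an $\bS$-algebra structure on $Z^0B$ which makes it the coproduct $A\circledast\KK[x,dx]$.
\end{lem}

\begin{proof}
Write $D(a_ix^{k_i})=z_i+\nu_i$. The elements $\nu_i$ are even multiples of $dx$, so $\nu_i\nu_j=0$. Hence
\[
\iota:R\{z\}\To B^0,\qquad\iota(f)=f+\sum_i\nu_i\,\del_if
\]
is a map of $R$-algebras. Its image consists of cocycles, because $Df=\sum_i(Dz_i)\del_if$, $D\nu_i=-Dz_i$ and $\nu_iD(\del_if)=0$. Also $f=\iota(f)-\sum_i\nu_i\iota(\del_if)$, so $B$ is generated as a ring by $A[x,dx]$ and the image of $\iota$.

The ideal $\N\subset B$ generated by $G$, the $a_i$ and $dx$ is nilpotent, and $B/\N=R[b,x]\otimes_{R[z]}R\{z\}$. The degree zero part of $R[b,x]$ is $R[z]$, so that of $B/\N$ is $R\{z\}$. Consequently
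\[
Z^0B=\iota(R\{z\})\oplus(\N\cap Z^0B),
\]
which is an $\bS$-algebra by (S3).

A morphism $A\to X$ in $\dg\bS\Alg$ and an even element of $X^2$ give a map of differential graded algebras $\phi:A[x,dx]\to X$. Let $\psi:R\{z\}\to Z^0X$ be the $\bS$-morphism extending $\phi|_R$ with $\psi(z_i)=\phi(z_i+\nu_i)$. Any morphism $\Phi:B\to X$ extending $\phi$ must satisfy $\Phi\iota=\psi$, so there is at most one. To construct it, observe that
\[
\chi(f)=\psi(f)-\sum_i\phi(\nu_i)\psi(\del_if)
\]
defines a ring map $R\{z\}\to X^0$ which agrees with $\phi$ on $R[z]$. So $\phi$ and $\chi$ define a ring map $\Phi:B\to X$, and $\Phi\iota=\psi$ because $\nu_i\nu_j=0$. The map $\Phi$ commutes with the differentials on $A[x,dx]$ and on the image of $\iota$, hence everywhere. It is an $\bS$-morphism on $Z^0B$ by (S3).
\end{proof}

\begin{prop}\label{prop:necessary}
If $A\to A\circledast\KK[x,dx]$ is a quasi-isomorphism for the algebra $A$ above, then $E$ is bijective on $\Gamma\hat G$.
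\end{prop}

\begin{proof}
By Lemmas \ref{lem:coproduct} and \ref{lem:cone}, $E$ is a quasi-isomorphism of $T(A[x])$. It is then also a quasi-isomorphism of the direct summand $T(G[a][x])$. By Lemma \ref{lem:torsion}(3), this summand equals $T(G[a][x^{\pm1}])$.

The elements $\alpha_i=a_ix^{k_i}$ have weight $k_i$ and satisfy $d_A\alpha_i=z_i$. For each $j\in\ZZ$, the graded $R[z]$-module $\bigoplus_wG_wx^{w+j}$ is isomorphic to $G(j)$. So $G[a][x^{\pm1}]$ is the direct sum over $j$ of the Koszul complexes $G(j)[\alpha_1,\dots,\alpha_n]$, suitably shifted in degree.

For a graded $\QQ[z]$-module $Y$ with graded free resolution $F_\bullet$, the Euler derivation of $F_\bullet\otimes_{\QQ[z]}TG=T(F_\bullet\otimes_{\QQ[z]}G)$ acts on $\Tor_*^{\QQ[z]}(Y,TG)$. This action is compatible with long exact sequences in $Y$. We have just shown that $E+j$ is bijective on these groups for $Y=\QQ$ and all $j\in\ZZ$. By induction on the length, the same is true for every finite-dimensional graded $Y$.

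Take $Y=\QQ[z]/(z_1^N,\dots,z_n^N)$. Its Koszul resolution identifies $\Tor_n^{\QQ[z]}(Y,TG)$ with
\[
\{m\in TG\mid z_1^Nm=\dots=z_n^Nm=0\},
\]
with weights raised by $N\sum_ik_i$. Hence $E$ is bijective on this submodule of $TG$. Taking the union over $N$, it is bijective on $\Gamma TG$. Lemma \ref{lem:lift} finishes the proof.
\end{proof}

\section{The model structures.}\label{sec:models}

\subsection{Differential graded $\bS$-algebras.}
Let $\Omega_1=\KK[t,dt]$, the free differential graded $\bS$-algebra on an even element of degree zero. Together with Propositions \ref{prop:examples} and \ref{prop:counter}, the following proves Theorem \ref{thm:A}. Condition (4) is the graded homotopy invariance axiom of \cite{CR2}.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\bS$ admits integration at the origin;
\item $\dg\bS\Alg$ has a cofibrantly generated model structure whose fibrations are the surjections and whose weak equivalences are the quasi-isomorphisms;
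\item $\dg\bS\Alg$ has some model structure whose weak equivalences are the quasi-isomorphisms;
\item $A\to A\circledast\Omega_1$ is a quasi-isomorphism for every $A$;
\item every object of $\dg\bS\Alg$ has a path object.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(5)$ is Proposition \ref{prop:path}.

$(5)\Rightarrow(2)$. The forgetful functor to complexes of $\KK$-modules is a right adjoint between locally presentable categories, and it preserves filtered colimits. By the transfer theorem (\cite{Cra}, \cite[Theorem 6.3]{CR2}), it suffices to show that a map $j:A\to B$ with the left lifting property against all surjections is a quasi-isomorphism. We recall Quillen's argument, in order to point out that the path objects need not be natural. Lifting against $A\to0$ gives $r:B\to A$ with $rj=\id$. Choose a path object $B\to P\to B\times B$. Lifting again, the map $(jr,\id):B\to B\times B$ factors through $P$. The two projections $P\to B$ are left inverses of the quasi-isomorphism $B\to P$, so they agree on cohomology. Hence $jr$ induces the identity on $H(B)$.

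$(2)\Rightarrow(1)$. The map $\KK\to\KK[x,dx]$ has the left lifting property against surjections. So all its pushouts are acyclic cofibrations, and Proposition \ref{prop:necessary} applies.

$(2)\Rightarrow(4)$ holds for the same reason. For $(4)\Rightarrow(5)$, note that the evaluations at $t=0,1$ make $A\circledast\Omega_1$ a path object. The implication $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(5)$. Work in the given model structure, about whose fibrations we assume nothing. Factor $\KK\to\Omega_1$ as a cofibration $\KK\to Y$ followed by an acyclic fibration $\pi:Y\to\Omega_1$. The first map is then an acyclic cofibration.

Let $L\subset\Omega_1$ be the equalizer of $\ev_0,\ev_1:\Omega_1\to\KK$. The map $\pi^{-1}(L)\to L$ is a pullback of $\pi$, so it is an acyclic fibration, and in particular a quasi-isomorphism. By the five lemma, the injection of complexes
\[
Y/\pi^{-1}(L)\To\Omega_1/L\cong\KK
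\]
is a quasi-isomorphism. Its target is concentrated in degree zero, so it is an isomorphism. Thus there is an element $s\in Y$ with $\ev_1\pi(s)-\ev_0\pi(s)=1$.

For any $A$, the map $A\to A\circledast Y$ is an acyclic cofibration, hence a quasi-isomorphism. The maps $\ev_0\pi$ and $\ev_1\pi$ induce a morphism $A\circledast Y\to A\times A$. Its image is a subring which contains the diagonal and the image of $s$. It therefore contains $(0,1)$, and is all of $A\times A$. So $A\circledast Y$ is a path object.
\end{proof}

\begin{rem}
Let $\bS$ be the superization of a Fermat theory $\bE$. The theorem also holds for the category $\dg\bE\Alg$, in which parity is degree modulo $2$. Indeed, by (S1) it is enough to test Definition \ref{def:origin} on purely even $R$ and $G$. For these the algebra of Section \ref{sec:test} lies in $\dg\bE\Alg$, and all the other constructions preserve this category. In particular, the quasi-isomorphisms of $\dg\bU\Alg$ are not the weak equivalences of any model structure.
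\end{rem}

\subsection{Actions of the automorphism group of the odd line.}
We recall the adjunction \eqref{eq:adj} from \cite[Section 4]{CR2}. An object $B$ of $\Eq$ is an $\bS$-algebra with an action of the multiplicative group and a differential of degree one which is an $\bS$-derivation. Its algebraization $\tau^\dagger B=B_\alg$ is the direct sum of the eigenspaces for the integer characters. The left adjoint $\tau_\dagger$ sends $A$ to its $\bS$-completion relative to $Z^0A$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Suppose that $\bS$ admits integration. The model structure is then the one obtained by transfer in \cite[Theorem 6.14]{CR2}, with path objects $B\{t,dt\}$. (The transfer yields the maps which are surjective on algebraic parts as fibrations. The homotopy contracting $B\{t,dt\}$ onto $B$ is given by integration. It is natural in $B$, so it respects the action of the multiplicative group and restricts to algebraic parts.)

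Conversely, suppose that the model structure exists. Let $R$ be a finitely generated free $\bS$-algebra, with the trivial action. The map $R\to R\{t,dt\}$ freely adjoins an even element of degree zero. It therefore has the left lifting property against all fibrations, and so it is a weak equivalence. The algebraic part of $R\{t,dt\}$ is the complex $\del_t:R\{t\}\to R\{t\}$ in degrees $0$ and $1$. Hence $\del_t$ is surjective with kernel $R$.

(2) By (1), $\bS$ admits integration, so both model structures exist and \eqref{eq:adj} is a Quillen adjunction. If $\bS=\bscom_\KK$, it is an equivalence of categories which identifies the two structures.

Suppose that it is a Quillen equivalence. All objects are fibrant, so the unit $A\to\tau^\dagger\tau_\dagger A$ is a quasi-isomorphism for every cofibrant $A$. Let $R$ be a finitely generated free $\bS$-algebra, and put
\[
A=R\{x\}[\xi,y],\qquad d=x\xi\,\del_y,
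\]
where $x$ and $y$ are even of degree $0$ and $\xi$ is odd of degree $1$. By (S2), $x$ is not a zero divisor, so $Z^0A=R\{x\}$. Thus $A$ is a differential graded $\bS$-algebra. A morphism $A\to X$ amounts to a choice of cocycles for the generators of $R\{x\}$ and for $\xi$, together with an element $y$ such that $dy=x\xi$. Such data lift along surjective quasi-isomorphisms, so $A$ is cofibrant.

We have $\tau_\dagger A=R\{x,y\}[\xi]$, with the same formula for $d$, and this algebra equals its algebraic part. The operator $\del_y$ is surjective on $R\{x\}[y]$, and also on $R\{x,y\}$ since $\bS$ admits integration. So the map induced by the unit on $H^1$ is the inclusion
\[
R[y]=R\{x\}[y]/(x)\To R\{x,y\}/(x)=R\{y\}.
\]
Therefore $R\{y\}=R[y]$ for every finitely generated free $R$. By induction and (S1), all finitely generated free $\bS$-algebras are polynomial algebras over $\KK$. This means that $\bS=\bscom_\KK$.
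\end{proof}

\begin{rem}
The two halves of \cite[Theorem 1.1]{CR2} thus have different ranges of validity. For rational or Nash functions, the model structure exists on $\dg\bS\Alg$ but cannot be transferred to $\Eq$. For smooth, real analytic or entire functions, both structures exist, but \eqref{eq:adj} is not a Quillen equivalence.
\end{rem}

\end{document}
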